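\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname{ess\,sup}}

\begin{document}
\title{Error Probability and Reliability Function of Wideband Fading Channels with a Peak Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat fading channel with a peak constraint and no bandwidth constraint is studied.
It is shown that no code with $M$ messages has a smaller error probability than frequency-shift keying with $M/(M-1)$ times the peak power.
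This holds for every fading law, every kind of side information at the receiver, and every code duration.
The factor cannot be reduced, and in the absence of fading the statement is the weak simplex theorem.
The proof rests on a Gaussian correlation inequality for convex sets that need not be symmetric.

For stationary Rayleigh and Rician fading, the reliability function is found in closed form at all rates.
For Rayleigh fading, the reliability function per unit energy is also determined, in discrete and continuous time.
It vanishes at the capacity per unit energy found by Sethuraman and Hajek.
For Gaussian channels with several antennas or with delay spread, the optimal error exponent is reduced to the choice of a single waveform.
\end{abstract}
\begin{center}\small\bfseries Index Terms\end{center}
Correlated fading, frequency-shift keying, Gaussian correlation inequality, peak constraint, reliability function, weak simplex theorem

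\section{INTRODUCTION}
A transmitter whose instantaneous power may not exceed $P$ is to send one of $M$ messages in $T$ seconds over a flat fading channel, using as much bandwidth as it likes.
The question is how small the probability of error can be made.
Sethuraman and Hajek \cite{SH05} answered the first-order version of this question for stationary Rayleigh fading.
They showed that the capacity per unit energy is $1-I(P)/P$, where $I(P)$ is the rate at which a constant input lets the receiver learn the fading.
Their formula locates the threshold of reliable communication.
It does not say how fast the error probability falls below the threshold, or what can be done for given $M$ and $T$.

The standard scheme for this channel is frequency-shift keying (FSK).
Its error exponent under Gaussian fading was analyzed by Viterbi \cite{Viterbi67} and Kennedy \cite{Kennedy69} (also see \cite[\S 8.6]{Gallager68}).
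Those results concern one family of codes.
Sphere-packing arguments bound all codes, but they are not tight at low rates or for fixed $M$.
Even without fading, the question for fixed $M$ is the weak simplex conjecture, which was settled only in 2026, by Mulgund \cite{Mulgund26}.

This paper shows that FSK is optimal up to a factor $M/(M-1)$ in power, whatever the fading law and whatever the receiver knows about the fading.
For a message of eight bits the factor is $0.017$ dB.
At any positive rate, under a mild tail condition, the ratio of the optimal error probability to that of FSK tends to one.
For stationary Gaussian fading with an arbitrary mean, the reliability function is obtained at all rates, in terms of the function $I$ of \cite{SH05}.
A corresponding result per unit energy is obtained for codes of unlimited duration.

The proofs use one property of the channel: a likelihood ratio against white Gaussian noise is a convex function of the observation.
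Its sublevel sets are therefore convex.
They are in general not symmetric, so Royen's correlation inequality \cite{Royen14} does not apply to them, and a substitute is given in Lemma \ref{lem.convex}.
The method is due to Mulgund, who treated half-spaces.
The ideas of adding a common Gaussian variable to all the scores, and of choosing exponential tilts by a variational argument, are taken from \cite{Mulgund26}.
So is the use of the centered product inequality of Milman, Nakamura and Tsuji \cite{MNT26,NT25}.
The contribution here is to carry the method over to arbitrary convex sets, and through them to random signals.

Several other papers are related.
Reliability functions per unit energy were introduced by Gallager \cite{Gallager87}, and were studied for memoryless Rayleigh fading by Telatar \cite{Telatar88}.
Wyner \cite{Wyner88} found the reliability function of the peak-limited photon channel at all rates.
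His channel also has unlimited bandwidth, but it has no memory.
The papers \cite{SWHL09,DSBS10} treat correlated fading with a peak constraint, but they concern capacity only.
The minimum energy needed to send $k$ bits over block fading channels is studied in \cite{YDP16}, without a peak constraint.
For a channel with unknown carrier phase, Scholtz and Weber \cite{SW66} showed that orthogonal signals are locally optimal.

The paper is arranged as follows.
Section \ref{sec.prelim} sets up the model and lists the outside results that are used.
The main results are stated in Section \ref{sec.main} and illustrated in Section \ref{sec.examples}.
Sections \ref{sec.convex}--\ref{sec.stationary} contain the proofs, and Section \ref{sec.conclusion} says what remains open.
Logarithms are natural.

\section{PRELIMINARIES}\label{sec.prelim}
Let $\mathcal H$ be a separable complex Hilbert space.
Let $W$ be white noise on $\mathcal H$, so that its coordinates in an orthonormal basis are independent ${\cal CN}(0,1)$ variables.
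A \emph{signal} is a random vector $U$ in $\mathcal H$, independent of $W$, with $\Ex\|U\|^2<\infty$.
The law of $U+W$ has the following density with respect to the law of $W$:
\begin{equation}\label{eq.L}
L_U(y)=\Ex_U \exp\left(2\,\mathrm{Re}\ip{U}{y}-\|U\|^2\right).
\end{equation}
Suppose that $M$ equiprobable messages produce the signals $U_1,\ldots,U_M$.
Write $L_m=L_{U_m}(W)$, and let $J_t$ be the number of indices $m$ with $L_m>t$.
Since $\Ex L_m=1$, the error probability of the best decoder is
\begin{equation}\label{eq.error}
\eps(U_1,\ldots,U_M)=1-\frac1M\,\Ex\max_m L_m=\frac1M\int_0^\infty \Ex (J_t-1)^+\,dt .
\end{equation}
Pinsker's inequality and the convexity of divergence give, as in \cite[Section VIII]{SH05},
\begin{equation}\label{eq.continuity}
\Ex|L_U(W)-L_{U'}(W)|\le \left(2\,\Ex\|U-U'\|^2\right)^{1/2}.
\end{equation}
Hence (\ref{eq.error}) is continuous under mean square approximation of the signals.
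This allows signals to be taken bounded and finite dimensional, in which case $L_U$ is a finite convex function.

\begin{defn}
The error probability when the $M$ messages produce copies of $U$ in mutually orthogonal subspaces is denoted by $\eps_\perp(M,U)$.
In this case the $L_m$ are independent.
If $F$ is the distribution function of $L_U(W)$, then
\begin{equation}\label{eq.orth}
\eps_\perp(M,U)=1-\frac1M\int_0^\infty \left(1-F(t)^M\right)dt .
\end{equation}
\end{defn}
For $0\le\rho\le1$ let $E_0(\rho,U)=-(1+\rho)\log \Ex\, L_U(W)^{1/(1+\rho)}$.
Gallager's bound takes the form
\begin{equation}\label{eq.gallager}
\eps_\perp(M,U)\le \exp\left(\rho\log M-E_0(\rho,U)\right).
\end{equation}
Indeed, let $s=1/(1+\rho)$ and let message 1 be sent.
Given $L_1$, an error has probability at most $(M\,\Ex[L_2^s]/L_1^s)^\rho$.
Averaging with the weight $L_1$ and using $1-s\rho=s$ gives (\ref{eq.gallager}).

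The channel of this paper is
\begin{equation}\label{eq.channel}
Y(t)=H(t)X(t)+W(t),\qquad 0\le t\le T .
\end{equation}
The input is scalar.
The fading $H$ is any random element of $\mathcal H=L^2([0,T];\IC^r)$ with $\Ex\|H\|^2<\infty$, where $r$ is the number of receive antennas.
The receiver may also observe side information $V$, which can depend on $H$ in any way.
The pair $(H,V)$ is independent of the message and the noise.
The transmitter has no side information and no feedback.

\begin{defn}
The infimum of the average error probability, over all codes of $M$ measurable waveforms with $|x_m(t)|^2\le P$ on $[0,T]$, is denoted by $\eps^*(M,T,P)$.
The quantity $\eps_\perp(M,T,P)$ is the average over $V$ of $\eps_\perp(M,\sqrt P H)$, computed from the conditional law of $H$ given $V$.
\end{defn}

In what follows, $\gamma$ is the standard Gaussian measure on $\IR^N$, and $\phi$ and $\Phi$ are the standard normal density and distribution function.
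Three known facts are used.
\begin{enumerate}
\item (Royen \cite{Royen14}; see \cite{LM17}.) If $K$ and $K'$ are convex and symmetric about the origin, then $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$.
Integration over level sets and induction give $\int\prod_m g_m\,d\gamma\ge\prod_m\int g_m\,d\gamma$ for even log-concave functions $g_m\ge0$.
\item (Pr\'ekopa \cite{Prekopa73}.) A marginal of a log-concave function is log-concave.
\item (Neyman--Pearson.) If $\gamma(A)=\Phi(z)$ and $v\in\IR^N$, then
\begin{equation}\label{eq.NP}
\Phi(z-|v|)\le\gamma(A+v)\le\Phi(z+|v|).
\end{equation}
The same holds for shifts of white noise in infinite dimensions.
\end{enumerate}

\section{MAIN RESULTS}\label{sec.main}
\subsection{Arbitrary fading}
The central result requires no assumption on the fading beyond finite energy.
\begin{prop}\label{prop.main}
For every law of $(H,V)$, every $T,P>0$ and every $M\ge2$,
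\begin{equation}\label{eq.main}
\eps_\perp\!\left(M,T,\frac{M}{M-1}P\right)\le\eps^*(M,T,P)\le\eps_\perp(M,T,P).
\end{equation}
The right side is the limit, as $\Delta\to\infty$, of the error probability of the FSK code $x_m(t)=\sqrt P e^{im\Delta t}$.
If $V=H$, the left inequality is an equality.
\end{prop}
By (\ref{eq.orth}), both bounds are determined by the test of one constant tone against noise.
The last statement shows that the factor $M/(M-1)$ is the best possible.
When $M$ grows exponentially with $T$, the two bounds merge.

\begin{cor}\label{cor.ratio}
Suppose that $\Ex\|H\|^2\le T$ for each $T$, and that $T^{-1}\log\Pr[\|H\|^2>T^k]\to-\infty$ for some $k$.
Then, for every $R>0$ and $M=\lceil e^{RT}\rceil$,
\[
\lim_{T\to\infty}\frac{\eps^*(M,T,P)}{\eps_\perp(M,T,P)}=1 .
\]
\end{cor}
The tail condition holds for bounded fading.
It also holds for Gaussian fading, with $k=3$, by Gaussian concentration of $\|H\|$.

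\subsection{Stationary Gaussian fading}
In this subsection there is one receive antenna and no side information.
The fading is a stationary proper complex Gaussian process with mean $d$.
Its fluctuation about the mean has spectral density $S(\omega)$, and $|d|^2+\int S(\omega)\frac{d\omega}{2\pi}=1$.
If $d\neq0$, then $S$ is assumed to be continuous at $0$.
Following \cite{SH05}, let
\[
I(P)=\int\log(1+PS(\omega))\,\frac{d\omega}{2\pi}.
\]
\begin{prop}\label{prop.reliability}
For every $R>0$,
\begin{equation}\label{eq.ER}
E(R):=\lim_{T\to\infty}-\frac1T\log\eps^*(\lceil e^{RT}\rceil,T,P)=\max_{0\le\rho\le1}\left[E_0(\rho)-\rho R\right],
\end{equation}
where
\begin{equation}\label{eq.E0}
E_0(\rho)=(1+\rho)\,I\!\left(\frac{\rho P}{1+\rho}\right)-\rho I(P)+\frac{\rho P|d|^2}{1+\rho+\rho P S(0)} .
\end{equation}
The last term is omitted if $d=0$.
\end{prop}
The function $E_0$ is concave and increasing, with $E_0(0)=0$ and $E_0'(0)=P-I(P)$.
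So $E(R)$ is positive exactly when $R<P-I(P)$, and $E(R)\to E_0(1)$ as $R\to0$.
For $d=0$, the right side of (\ref{eq.ER}) is the classical exponent of FSK \cite{Viterbi67,Kennedy69}.
The content of the proposition is that no other code does better at any rate.

Next let $d=0$, and let energy replace time as the resource, as in \cite{SH05}.
Time may now be discrete or continuous.
In discrete time, integrals over $\omega$ run over $[-\pi,\pi]$.
Call a waveform \emph{admissible} if it has finite duration and $|x(t)|^2\le P$ for all $t$.
Let $\tilde\eps(M,\nu,P)$ be the infimum of the error probability over codes of $M$ admissible waveforms, each with energy $\|x_m\|^2\le\nu$.
Let $\Sigma_x$ be the covariance operator of the signal $Hx$, and set
\begin{equation}\label{eq.psi}
\psi_\rho(\lambda)=(1+\rho)\log\left(1+\frac{\rho\lambda}{1+\rho}\right)-\rho\log(1+\lambda),
\qquad
e_0(\rho)=\sup_{x\ne0\ \rm admissible}\frac{\tr\psi_\rho(\Sigma_x)}{\|x\|^2}.
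\end{equation}
\begin{prop}\label{prop.energy}
For every $R>0$,
\begin{equation}\label{eq.energy}
\lim_{\nu\to\infty}-\frac1\nu\log\tilde\eps(\lceil e^{R\nu}\rceil,\nu,P)=\max_{0\le\rho\le1}\left[e_0(\rho)-\rho R\right].
\end{equation}
This limit is positive exactly when $R<1-I(P)/P$.
Moreover, for $0<\rho\le1$:
\begin{enumerate}
\item[(a)] If $P\esssup S\le\sqrt{(1+\rho)/\rho}$, then $e_0(\rho)=E_0(\rho)/P$.
\item[(b)] If time is discrete and $\psi_\rho(\lambda)/\lambda$ attains its maximum over $\lambda>0$ at some $\lambda_\rho\le P$, then $e_0(\rho)=\psi_\rho(\lambda_\rho)/\lambda_\rho$.
\end{enumerate}
\end{prop}
By (a), if $P\esssup S\le\sqrt2$, the long ON bursts that achieve capacity per unit energy in \cite{SH05} achieve the optimal exponent at every rate.
Part (b) describes the opposite situation, in which isolated pulses are best and the memory of the fading is of no use.
For $\rho=1$ it gives Kennedy's constant $e_0(1)\approx0.149$, with $\lambda_1\approx3.07$.

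\subsection{Extension to multiple antennas and delay spread}
The converse parts of the last two propositions come from a bound that makes no reference to flat fading.
\begin{prop}\label{prop.general}
There are absolute constants $C$ and $\nu_0$ with the following property.
Let $\nu\ge\nu_0$ and $M\ge\nu^4$.
Let $\mathcal U$ be any set of proper complex Gaussian signals, with arbitrary means, such that $\Ex\|U\|^2\le\nu$ for all $U\in\mathcal U$.
Put
\[
\mathcal E=\sup_{U\in\mathcal U}\ \max_{0\le\rho\le1}\left[E_0(\rho,U)-\rho\log M\right].
\]
Then $\eps(U_1,\ldots,U_M)\ge\exp(-\mathcal E-C\nu^{2/3})$ for all $U_1,\ldots,U_M\in\mathcal U$.
\end{prop}
By (\ref{eq.gallager}), the bound is tight to within the term $C\nu^{2/3}$ whenever the channel can produce $M$ orthogonal copies of each of its received signals.
Time shifts do this for any stationary Gaussian channel with finite delay spread and any numbers of antennas, if the code duration is unrestricted and the input constraints are shift invariant.
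Multiple antennas and delay spread are the two extensions proposed in \cite{SH05}.
For both, the optimal exponent at every positive rate is that of a single waveform sent in one of $M$ positions.

\section{ILLUSTRATIVE EXAMPLES}\label{sec.examples}
\subsection{Gauss--Markov Fading}
Let $d=0$ and let the autocorrelation function be $e^{-\alpha|t|}$, in continuous time.
Then $I(P)=\sqrt{\alpha^2+2\alpha P}-\alpha$ \cite{SH05}, and
\[
E_0(\rho)=(1+\rho)\sqrt{\alpha^2+\frac{2\alpha\rho P}{1+\rho}}-\rho\sqrt{\alpha^2+2\alpha P}-\alpha .
\]
As $P\to\infty$ the capacity is asymptotic to $P$, as it is without fading.
The largest exponent of any code, however, is $E_0(1)\sim(2-\sqrt2)\sqrt{\alpha P}$, against $P/2$ without fading.

\subsection{Clarke's Fading}
Let the spectrum be Clarke's, with maximum Doppler shift $f_m$, and let $d=0$.
Then $E_0(1)=2I(P/2)-I(P)\le I(P)$.
By Jensen's inequality,
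\[
E(R)\le 2f_m\log\left(1+\frac{P}{2f_m}\right)\quad\mbox{for all } R>0 .
\]
Thus the exponent of every code grows at most logarithmically with the peak power.
A specular component does not change this conclusion, because the last term of (\ref{eq.E0}) is less than $|d|^2/S(0)$ for all $P$.

\subsection{Block Fading}
Let $H$ be constant on $[0,T]$, with law ${\cal CN}(d,\sigma^2)$ and $\sigma^2>0$.
Put $\mu=d\sqrt{PT}$ and $\lambda=\sigma^2PT$.
The likelihood ratio is an increasing function of $|Z+\mu/\lambda|$, where $Z$ is the matched filter output.
Let $G$ be the distribution function of this statistic for $Z\sim{\cal CN}(0,1)$.
Then
\[
\eps_\perp(M,T,P)=1-\Ex\, G(|Z_1+\mu/\lambda|)^{M-1},\qquad Z_1\sim{\cal CN}(\mu,1+\lambda).
\]
For every $M$, the optimal error probability of the Rician channel lies between the values of this expression at $P$ and at $MP/(M-1)$.

\section{A CORRELATION INEQUALITY FOR CONVEX SETS}\label{sec.convex}
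This section first recalls the centered product inequality, and then removes its centering hypothesis.
The result is applied in Section \ref{subsec.collisions} to show that rare events with convex complements cannot avoid one another.
Throughout, $Z$ has law $\gamma$, and $K,K_1,K_2,\ldots$ are closed convex subsets of $\IR^N$ with positive measure.

\subsection{Removing the Centering}
\begin{lemma}[\cite{MNT26,NT25,Mulgund26}]\label{lem.centered}
Let $f_m(z)=e^{\ip{a_m}{z}}1_{K_m}(z)$, and suppose that $\Ex[Zf_m(Z)]=0$ for $1\le m\le n$.
Then $\Ex\prod_m f_m(Z)\ge\prod_m\Ex f_m(Z)$.
\end{lemma}
A proof is included in Appendix \ref{app.centered}.
Let $\Psi_K(y)=\log\Pr[Z+y\in K]$, and define
\begin{align}
G_K(y,a)&=\log\Ex\left[e^{\ip{a}{Z}}1_K(Z+y)\right]=\tfrac12|a|^2+\Psi_K(y+a),\label{eq.G}\\
F_K(y)&=\inf_{a\in\IR^N}G_K(y,a).\nonumber
\end{align}
The function $G_K$ is smooth.
Its Hessian in $a$ is the covariance matrix of a law with a density, so it is positive definite.

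\begin{lemma}\label{lem.convex}
For every $y\in\IR^N$,
\[
\log\gamma(K_1\cap\cdots\cap K_n)\ge\sum_{m=1}^n F_{K_m}(y)-\tfrac12|y|^2 .
\]
\end{lemma}
\begin{proof}
If $y$ is not in the interior of $K$, there is a unit vector $v$ with $\ip{v}{z}\le0$ on $K-y$.
Then $G_K(y,tv)\to-\infty$ as $t\to\infty$, so $F_K(y)=-\infty$.

If $y$ is in the interior, then $G_K(y,a)\to\infty$ as $|a|\to\infty$.
The infimum is then attained at a unique point $a(y)$, which is smooth in $y$ by the implicit function theorem.
The equation $\nabla_aG_K=0$ can be read in two ways, using the two expressions in (\ref{eq.G}).
First, the function $e^{\ip{a(y)}{z}}1_K(z+y)$ satisfies the centering hypothesis of Lemma \ref{lem.centered}.
Second, $\nabla\Psi_K(y+a(y))=-a(y)$, and therefore $\nabla F_K(y)=-a(y)$.

Denote the right side of the lemma by $\Gamma(y)$, and assume that it is not identically $-\infty$.
It is upper semicontinuous and at most $-|y|^2/2$.
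Hence it has a maximizer $y^*$, which lies in the interior of every $K_m$.
Let $a_m$ be the minimizer of $G_{K_m}(y^*,\cdot)$.
The equation $\nabla\Gamma(y^*)=0$ says that $\sum_m a_m=-y^*$.
Lemma \ref{lem.centered}, applied to the sets $K_m-y^*$, now gives
\[
\exp\sum_m F_{K_m}(y^*)\le\Ex\left[e^{-\ip{y^*}{Z}}1_{\cap_m K_m}(Z+y^*)\right]=e^{|y^*|^2/2}\,\gamma(\cap_m K_m).
\]
Thus $\log\gamma(\cap_mK_m)\ge\Gamma(y^*)\ge\Gamma(y)$.
\end{proof}

\subsection{Collisions of Rare Events}\label{subsec.collisions}
\begin{lemma}\label{lem.collision}
There is an absolute constant $C_1$ with the following property.
Let $0<p\le1/2$ and $n\ge C_1\log(1/p)$.
Let $A_1,\ldots,A_n$ be complements of closed convex sets, with $\gamma(A_m)\ge p$, and let $J$ be the number of them that contain $Z$.
Then
\[
\Ex(J-1)^+\ge\tfrac1{16}\,np\,\min\{1,np\}.
\]
\end{lemma}
\begin{proof}
If $np\ge2$, then $\Ex(J-1)^+\ge np-1\ge np/2$.
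So suppose that $np<2$.
Put $q=p/2$ and $u=nq<1$.
Enlarge each complement $A_m^c$ to a closed convex set $K_m$ of measure exactly $1-q$.
This can be done by taking a closed neighborhood of it, or of a point if it is empty, and it can only decrease $J$.
Define $z$ by $\Phi(z)=1-q$.
Since $q<1/n\le1/(C_1\log2)$, we have $z\ge1$ if $C_1$ is large.

By (\ref{eq.NP}) and (\ref{eq.G}), $F_{K_m}(0)\ge\inf_{t\ge0}g(t)$, where $g(t)=t^2/2+\log\Phi(z-t)$.
The function $1+(\log\Phi)''(x)$ is the variance of a truncated normal variable.
It is positive and continuous, and it tends to one as $x\to\infty$.
So $g$ is convex, and $g''\ge\kappa$ on $[0,z]$ for an absolute constant $\kappa>0$.
Also $g'(z)=z-\sqrt{2/\pi}>0$, so the infimum is attained in $[0,z]$.
It is therefore at least $g(0)-g'(0)^2/(2\kappa)$.

Here $g(0)\ge-q-q^2$ and $|g'(0)|\le2\phi(z)$.
The standard tail bounds give $\phi(z)\le2zq$ and $z^2\le2\log(1/q)$.
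Consequently, for an absolute constant $C_2$,
\[
F_{K_m}(0)\ge-q-C_2q^2\log(1/q).
\]
Apply Lemma \ref{lem.convex} with $y=0$, and use $u-1+e^{-u}\ge u^2/3$ for $0\le u\le1$:
\begin{align*}
\Ex(J-1)^+&\ge u-1+\gamma(\cap_mK_m)\\
&\ge u-1+e^{-u}-C_2nq^2\log(1/q)\ \ge\ u^2\left(\frac13-\frac{C_2\log(1/q)}{n}\right).
\end{align*}
Since $\log(1/q)\le2\log(1/p)$, the last expression is at least $u^2/4=(np)^2/16$ if $C_1\ge24C_2$.
\end{proof}

\section{PROOF OF PROPOSITION \ref{prop.main}}\label{sec.proofmain}
It suffices to argue conditionally on $V$, because the conditional law of $H$ is again an arbitrary law with finite energy.
The lower bound is proved in Section \ref{subsec.lower}.
The upper bound and the case of equality are treated in Section \ref{subsec.upper}, and Corollary \ref{cor.ratio} in Section \ref{subsec.ratio}.
Throughout, $c=\sqrt{M/(M-1)}$, so that $c^{-2}+M^{-1}=1$.

\subsection{The Lower Bound}\label{subsec.lower}
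Multiplication by $x_m(t)/\sqrt P$ is an operator of norm at most one.
The left inequality in (\ref{eq.main}) is therefore the case $U=\sqrt PH$ of the following lemma.
For deterministic $U$ the lemma is the weak simplex theorem.
\begin{lemma}\label{lem.simplex}
Let $U$ be any signal, and let $B_1,\ldots,B_M$ be linear operators of norm at most one.
Then $\eps(B_1U,\ldots,B_MU)\ge\eps_\perp(M,cU)$.
\end{lemma}
\begin{proof}
By (\ref{eq.continuity}), it can be assumed that $U$ is bounded and lies in a finite dimensional subspace $\mathcal H_0$.
Regard the $B_m$ as maps from $\mathcal H_0$ into a finite dimensional space $\mathcal H_1$.
Let $W$ be white noise on $\mathcal H_1$.
Let $W_0,W_1,\ldots,W_M$ be white noises on $\mathcal H_0$, independent of $W$ and of one another.
Put
\[
Z_m=\frac1c\left(B_m^\dag W+(I-B_m^\dag B_m)^{1/2}W_m\right)+\frac{1}{\sqrt M}W_0 .
\]
Each $Z_m$ is white noise on $\mathcal H_0$.
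For a fixed vector $u\in\mathcal H_0$, integration over $W_m$ and $W_0$ gives
\begin{align*}
\Ex\left[e^{2\mathrm{Re}\ip{cu}{Z_m}-c^2\|u\|^2}\,\middle|\,W\right]
&=\exp\left(2\mathrm{Re}\ip{B_mu}{W}+\|u\|^2-\|B_mu\|^2+\frac{c^2}{M}\|u\|^2-c^2\|u\|^2\right)\\
&=\exp\left(2\mathrm{Re}\ip{B_mu}{W}-\|B_mu\|^2\right).
\end{align*}
Averaging over the law of $U$ shows that $L_{B_mU}(W)=\Ex[L_{cU}(Z_m)|W]$.
By Jensen's inequality,
\begin{equation}\label{eq.jensen}
\Ex\max_mL_{B_mU}(W)\le\Ex\max_mL_{cU}(Z_m)=\int_0^\infty\left(1-\Pr[Z_m\in K(t)\mbox{ for all }m]\right)dt,
\end{equation}
where $K(t)=\{z:L_{cU}(z)\le t\}$ is closed and convex.
In view of (\ref{eq.error}) and (\ref{eq.orth}), it remains to show that, for each closed convex set $K$ of positive probability,
\begin{equation}\label{eq.orthant}
\Pr[Z_m\in K\mbox{ for all }m]\ge\Pr[Z_1\in K]^M .
\end{equation}

Pass to real coordinates, scaled so that $\xi=(W,W_1,\ldots,W_M,W_0)$ and each $Z_m$ are standard Gaussian vectors.
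Then $Z_m=A_m\xi$ for real matrices with $A_mA_m^T=I$.
Let $K_m=A_m^{-1}K$, so that $\Psi_{K_m}(y)=\Psi_K(A_my)$.
The shortest vector $a$ with a given image $A_ma$ has the same length as that image.
So (\ref{eq.G}) gives $F_{K_m}(y)=F_K(A_my)$.

Let $b=\nabla\Psi_K(0)$.
By (\ref{eq.G}), the convex function $G_K(b,\cdot)$ is stationary at $a=-b$.
Hence $F_K(b)=|b|^2/2+\Psi_K(0)$.
Take $y=(0,\ldots,0,\sqrt M\,b)$.
Then $A_my=b$ for every $m$, and $|y|^2=M|b|^2$.
Lemma \ref{lem.convex} gives
\[
\log\gamma(\cap_mK_m)\ge MF_K(b)-\tfrac12M|b|^2=M\Psi_K(0),
\]
which is (\ref{eq.orthant}).
\end{proof}

\subsection{The Upper Bound and the Case of Equality}\label{subsec.upper}
Let $B_m$ be multiplication by $e^{im\Delta t}$, and let $U=\sqrt PH$.
The estimate (\ref{eq.continuity}) is uniform in $\Delta$.
So $U$ can be taken bounded and in the span of finitely many orthonormal functions $e_j$.
Then $L_{B_mU}(W)$ is one fixed continuous function of the Gaussian vector $(\ip{B_me_j}{W})_j$.
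For $m\ne m'$, the Riemann--Lebesgue lemma gives $\ip{B_me_j}{B_{m'}e_{j'}}\to0$ as $\Delta\to\infty$.
The $M$ likelihood ratios thus converge in law to independent copies of $L_U(W)$.
Their second moments do not depend on $\Delta$ and are finite, so the mean of their maximum converges as well.
Dominated convergence in $V$ gives the limit $\eps_\perp(M,T,P)$.

Now let $V=H$.
Take $x_m(t)=\sqrt P\exp(2\pi i\,m\,k(t)/M)$, where $k(t)$ cycles through $1,\ldots,M-1$ and holds each value for time $\tau$.
For $m\ne m'$, the average of $x_m\overline{x_{m'}}$ over one cycle is $-P/(M-1)$.
As $\tau\to0$, the Gram matrix of the known signals $Hx_m$ therefore tends to that of a regular simplex with energy $P\|H\|^2$.
The error probability is a continuous function of the Gram matrix.
This simplex is obtained from $M$ orthogonal signals of energy $c^2P\|H\|^2$ by subtracting their centroid, which does not change the error probability.
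Hence the lower bound is approached, and Proposition \ref{prop.main} is proved.

\subsection{Proof of Corollary \ref{cor.ratio}}\label{subsec.ratio}
Let $\eps'=\eps_\perp(M,T,c^2P)$.
Take the optimal decoder for orthogonal signals at power $c^2P$, and use it at power $P$.
Given $H$, $V$ and the message, the two output laws differ by a shift.
In standard real coordinates the shift has length $(c-1)\sqrt{2P}\|H\|$.
Since $c-1\le1/M$, this length is at most $\eta=\sqrt{2PT^k}/M$ when $\|H\|^2\le T^k$.
The function $u\mapsto\Phi(\Phi^{-1}(u)+\eta)$ is concave.
So (\ref{eq.NP}) and Jensen's inequality give
\[
\eps_\perp(M,T,P)\le\Phi(\Phi^{-1}(\eps')+\eta)+\Pr[\|H\|^2>T^k].
\]
A receiver that is told $H$ and two candidates for the message still errs with probability $\Ex\,\Phi(-c\sqrt P\|H\|)$.
By convexity of $x\mapsto\Phi(-\sqrt x)$, it follows that $\eps'\ge\Phi(-\sqrt{2PT})$.
The tail term above is therefore $o(\eps')$.
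Also, $\log\Phi$ is concave, with slope at most $1+\sqrt{2PT}$ to the right of $-\sqrt{2PT}$.
So the first term is at most $\eps'\exp(\eta(1+\sqrt{2PT}))=(1+o(1))\eps'$.
The corollary follows from (\ref{eq.main}).

\section{PROOF OF PROPOSITION \ref{prop.general}}\label{sec.proofgeneral}
For each codeword, a threshold for its likelihood ratio is chosen by exponential tilting, in the manner of \cite{SGB67}.
Many codewords must have nearly the same threshold, and Lemma \ref{lem.collision} is applied to them.

Projecting a signal onto a subspace replaces $L_U$ by a conditional expectation.
By Jensen's inequality this does not increase $E_0(\rho,U)$.
By (\ref{eq.continuity}), it therefore suffices to treat finite dimensional $\mathcal H$.
The sets $\{L_U\le t\}$ are then closed and convex.

\subsection{A Threshold for One Codeword}
Let $U$ have covariance eigenvalues $\lambda_i$, and let $\mu_i$ be the coordinates of its mean in the eigenbasis.
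Let $\Lambda(s)=\log\Ex L_U(W)^s$ for $0\le s\le1$, and write $a=1-s$.
A Gaussian integral gives
\begin{equation}\label{eq.Lambda}
\Lambda(s)=\sum_i\left[a\log(1+\lambda_i)-\log(1+a\lambda_i)-\frac{a(1-a)|\mu_i|^2}{1+a\lambda_i}\right].
\end{equation}
Differentiating, and using $\sum_i(\lambda_i+|\mu_i|^2)\le\nu$, yields
\begin{align}
|\Lambda'(s)|&=\left|\sum_i\left[\frac{\lambda_i}{1+a\lambda_i}-\log(1+\lambda_i)+\frac{(1-2a-a^2\lambda_i)|\mu_i|^2}{(1+a\lambda_i)^2}\right]\right|\le\nu,\label{eq.first}\\
\Lambda''(s)&=\sum_i\left[\frac{\lambda_i^2}{(1+a\lambda_i)^2}+\frac{2(1+\lambda_i)|\mu_i|^2}{(1+a\lambda_i)^3}\right]\le\frac{2\nu}{a}.\label{eq.second}
\end{align}
Let $\delta=\nu^{-1/3}$ and $w=2\nu^{2/3}$, and assume $\nu\ge8$.
For $1/2\le s\le1-\delta$, put
\[
\theta=\Lambda'(s)\in[-\nu,\nu],\qquad h=s\Lambda'(s)-\Lambda(s)\in[0,2\nu].
\]
Under the tilted law with density $L_U^se^{-\Lambda(s)}$, the variable $\log L_U$ has mean $\theta$.
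By (\ref{eq.second}) its variance is at most $w^2/2$.
So it is within $w$ of $\theta$ with probability at least $1/2$.
Undoing the tilt gives
\begin{equation}\label{eq.tail}
\Pr\left[L_U(W)>e^{\theta-w}\right]\ge\tfrac12e^{-h-w}.
\end{equation}

The parameter $s$ is now chosen so that
\begin{equation}\label{eq.choice}
h-\theta+(h-\log M)^+\le\mathcal E+2\delta\nu .
\end{equation}
Note that $h$ is continuous and nondecreasing in $s$, and that $\mathcal E\ge0$.
There are three cases.
\begin{enumerate}
\item If $h\ge\log M$ at $s=1/2$, take $s=1/2$.
The left side of (\ref{eq.choice}) is then $-2\Lambda(1/2)-\log M=E_0(1,U)-\log M$.
\item If $h=\log M$ at some $s\in(1/2,1-\delta]$, take that $s$ and put $\rho=(1-s)/s$.
The left side is then $-\Lambda(s)/s-\rho\log M=E_0(\rho,U)-\rho\log M$.
\item Otherwise take $s=1-\delta$, where $h<\log M$.
The left side is then $-\Lambda(s)-\delta\Lambda'(s)$.
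This is at most $2\delta\nu$, by (\ref{eq.first}) and $\Lambda(1)=0$.
\end{enumerate}

\subsection{Combining the Codewords}
Make this choice for each of $U_1,\ldots,U_M$.
The resulting pairs $(\theta_m,h_m)$ lie in a rectangle that is covered by at most $9\nu^2$ unit squares.
One square therefore contains $n\ge M/(9\nu^2)$ of the pairs.
Let $(\theta,h)$ be one of these, and put
\[
t=e^{\theta-w-1},\qquad p=\tfrac12e^{-h-w-1}.
\]
By (\ref{eq.tail}), $\Pr[L_m>t]\ge p$ for each of the $n$ codewords.
Also $\log(1/p)\le5\nu$, while $n\ge\nu^2/9$.
So Lemma \ref{lem.collision} applies if $\nu_0$ is large enough.
The integrand in (\ref{eq.error}) is nonincreasing, and hence
\[
\eps(U_1,\ldots,U_M)\ge\frac tM\,\Ex(J_t-1)^+\ge\frac{t\,p\,\min\{1,Mp\}}{16\,(9\nu^2)^2}.
\]
The negative logarithm of the right side is at most $h-\theta+(h-\log M)^++3w+O(\log\nu)$.
Together with (\ref{eq.choice}), this proves Proposition \ref{prop.general}.

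\section{PROOFS OF PROPOSITIONS \ref{prop.reliability} AND \ref{prop.energy}}\label{sec.stationary}
It remains to evaluate $E_0(\rho,U)$ for stationary fading.
Formula (\ref{eq.Lambda}) also holds in infinite dimensions, because the output law is a product measure in the eigenbasis.
With $a=\rho/(1+\rho)$, it says that a Gaussian signal with mean $\mu$ and covariance $\Sigma$ has
\begin{equation}\label{eq.E0U}
E_0(\rho,U)=\tr\psi_\rho(\Sigma)+a\ip{\mu}{(I+a\Sigma)^{-1}\mu}.
\end{equation}
This is concave in $\rho$, since $\Lambda$ is convex.
By (\ref{eq.first}) it is Lipschitz in $\rho$, with constant $2\,\Ex\|U\|^2$.
Let $\Sigma_T$ denote $\Sigma_x$ for the constant waveform $x=\sqrt P$ of duration $T$.
The next lemma is proved in Appendix \ref{app.trace}.
Part (a) is a form of Berezin's inequality \cite{Berezin72}, and part (b) is a Szeg\H{o} limit theorem.
\begin{lemma}\label{lem.trace}
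\begin{enumerate}
\item[(a)] Let $f$ be convex on $[0,P\esssup S]$, with $|f(\lambda)|$ at most a constant times $\lambda$.
For every admissible $x$,
\[
\tr f(\Sigma_x)\le\frac{\|x\|^2}{P}\int f(PS(\omega))\,\frac{d\omega}{2\pi}.
\]
\item[(b)] For $a\ge0$, $T^{-1}\log\det(I+a\Sigma_T)\to I(aP)$ as $T\to\infty$.
\item[(c)] If $S$ is continuous at $0$ and $u=T^{-1/2}1_{[0,T]}$, then $\ip{u}{(I+a\Sigma_T)^{-1}u}\to1/(1+aPS(0))$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{prop.reliability}}
Let $U_T=\sqrt PH$ on $[0,T]$.
By (\ref{eq.E0U}) and parts (b) and (c) of the lemma, $E_0(\rho,U_T)/T\to E_0(\rho)$.
The convergence is uniform in $\rho$, by the Lipschitz bound.
Achievability follows from (\ref{eq.main}) and (\ref{eq.gallager}).

For the converse, let $|x(t)|^2\le P$ on $[0,T]$.
Multiply the output due to the constant waveform by $x(t)/\sqrt P$, and add independent white noise of intensity $1-|x(t)|^2/P$.
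This operation produces the output due to $x$, and it maps pure noise to pure noise.
By Jensen's inequality, $E_0(\rho,Hx)\le E_0(\rho,U_T)$.
Now apply Proposition \ref{prop.general} to the set of all such signals $Hx$, with $\nu=PT$.

\subsection{Proof of Proposition \ref{prop.energy}}
Every admissible $x$ with $\|x\|^2\le\nu$ has $E_0(\rho,Hx)\le\nu e_0(\rho)$.
So the converse in (\ref{eq.energy}) follows from Proposition \ref{prop.general}.

For achievability, fix $\rho$ and an admissible $x\ne0$.
Form a waveform $x'$ from $k=\lfloor\nu/\|x\|^2\rfloor$ shifted copies of $x$.
The autocorrelation function of $H$ vanishes at infinity.
As the gaps between the copies grow, the off-diagonal blocks of $\Sigma_{x'}$ therefore tend to zero in Hilbert--Schmidt norm.
Since $0\le\psi_\rho'(\lambda)\le\lambda$, the Hoffman--Wielandt inequality shows that $\tr\psi_\rho$ is continuous in that norm.
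The gaps can thus be chosen so that $E_0(\rho,Hx')\ge kE_0(\rho,Hx)-1$.
Use $M$ disjoint time shifts of $x'$ as codewords.
Their signals are orthogonal copies of $Hx'$, and (\ref{eq.gallager}) gives the exponent $E_0(\rho,Hx)/\|x\|^2-\rho R$.
Taking the supremum over $x$ and $\rho$ proves (\ref{eq.energy}).

As $\rho\downarrow0$, the ratio $\psi_\rho(\lambda)/\rho$ increases to the convex function $\lambda-\log(1+\lambda)$.
By parts (a) and (b) of Lemma \ref{lem.trace}, $e_0(\rho)/\rho$ therefore increases to $1-I(P)/P$.
This identifies the rates at which (\ref{eq.energy}) is positive.

Next, $\psi_\rho''(\lambda)=\rho[(1+\lambda)^{-2}-a(1+a\lambda)^{-2}]$, which is nonnegative exactly when $\lambda\le a^{-1/2}$.
Under the hypothesis of (a), Lemma \ref{lem.trace}(a) thus gives $e_0(\rho)\le E_0(\rho)/P$.
Long constant bursts approach this value, by Lemma \ref{lem.trace}(b).
Finally, $\tr\Sigma_x=\|x\|^2$, so $e_0(\rho)\le\sup_\lambda\psi_\rho(\lambda)/\lambda$ in all cases.
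Under the hypothesis of (b), a single symbol of energy $\lambda_\rho$ attains this bound.

\section{CONCLUSION}\label{sec.conclusion}
When bandwidth is free and peak power is limited, coding over a flat fading channel can gain at most a factor $M/(M-1)$ in power over FSK.
This is true at every code size, for every fading law, and for coherent, partially coherent and noncoherent receivers alike.
For stationary Gaussian fading the whole reliability function is determined by the channel learning rate $I$ and the specular component.
The capacity per unit energy is the endpoint of a corresponding curve per unit energy.

Several questions are not settled here.
The exact position of $\eps^*$ between the two bounds in (\ref{eq.main}) is not determined in general.
The single-waveform problem in (\ref{eq.psi}) is solved only in the two ranges of Proposition \ref{prop.energy}, and it is not solved for multiple antennas or delay spread.
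The lower bounds on error probability remain valid when the bandwidth is limited, but they need not be tight in that case.

\appendices
\section{PROOF OF LEMMA \ref{lem.centered}}\label{app.centered}
The argument is the self-convolution proof of \cite{Mulgund26}, which works in any dimension.
Normalize so that $\Ex f_m(Z)=1$, and write $Q(f)=\Ex\prod_mf_m(Z)$.
Let $Z'$ be an independent copy of $Z$, and define
\[
\tilde f_m(z)=\Ex\left[f_m\!\left(\frac{z+Z'}{\sqrt2}\right)f_m\!\left(\frac{z-Z'}{\sqrt2}\right)\right].
\]
By Pr\'ekopa's theorem, $\tilde f_m$ is log-concave.
If $X$ and $X'$ are independent with law $f_m\,d\gamma$, then $\tilde f_m\,d\gamma$ is the law of $(X+X')/\sqrt2$.
For fixed $z$, the product inside the brackets is an even log-concave function of $Z'$.
The vectors $(Z\pm Z')/\sqrt2$ are independent and standard, so Royen's inequality in $Z'$ gives
\[
Q(f)^2=\Ex\prod_m f_m\!\left(\frac{Z+Z'}{\sqrt2}\right)f_m\!\left(\frac{Z-Z'}{\sqrt2}\right)\ge Q(\tilde f).
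\]
Iterating $j$ times gives $Q(f)^{2^j}\ge Q(f^{(j)})$.
Here $f_m^{(j)}d\gamma$ is the law of the normalized sum of $2^j$ independent copies of $X$.
The vector $X$ has mean zero, a bounded density and a finite nonsingular covariance matrix.
By the local central limit theorem \cite[Theorem 19.1]{BR76}, $f_m^{(j)}$ converges pointwise to a strictly positive function.
Fatou's lemma gives $\liminf_jQ(f^{(j)})>0$.
Taking $2^j$-th roots yields $Q(f)\ge1$.

\section{PROOF OF LEMMA \ref{lem.trace}}\label{app.trace}
The proof is written for continuous time.
In discrete time, integrals over $t$ become sums.

(a) Let $\{e_i\}$ be a complete orthonormal system of eigenfunctions of $\Sigma_x$, with eigenvalues $\lambda_i$.
Put $w_i(\omega)=P^{-1}\left|\int\overline{e_i(t)}x(t)e^{i\omega t}dt\right|^2$.
Then
\[
\lambda_i=\int PS(\omega)\,w_i(\omega)\frac{d\omega}{2\pi},\qquad
\int w_i(\omega)\frac{d\omega}{2\pi}=\frac{\|xe_i\|^2}{P}\le1,\qquad
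\sum_iw_i(\omega)=\frac{\|x\|^2}{P}.
\]
Since $f(0)=0$, Jensen's inequality gives $f(\lambda_i)\le\int f(PS)\,w_i\,\frac{d\omega}{2\pi}$.
Summing over $i$ proves (a).

(b) Part (a) with $f(\lambda)=-\log(1+a\lambda)$ gives $\log\det(I+a\Sigma_T)\ge TI(aP)$.
For the other direction, let $u_\omega(t)=T^{-1/2}e^{i\omega t}$ on $[0,T]$.
Then $\ip{u_\omega}{\Sigma_Tu_\omega}=PS_T(\omega)$, where $S_T$ is the Fej\'er mean of $S$.
Apply Hadamard's inequality in the orthonormal basis $\{u_{\omega_0+2\pi j/T}\}_j$, and average over $\omega_0\in[0,2\pi/T)$.
The result is
\[
\log\det(I+a\Sigma_T)\le T\int\log(1+aPS_T(\omega))\,\frac{d\omega}{2\pi}.
\]
Since $S_T\to S$ in $L^1$, the integral tends to $I(aP)$.

(c) Jensen's inequality gives $\ip{u}{(I+a\Sigma_T)^{-1}u}\ge1/(1+aPS_T(0))$.
On the other hand, with $v$ ranging over $L^2[0,T]$ and hats denoting Fourier transforms,
\[
\ip{u}{(I+a\Sigma_T)^{-1}u}=\max_v\int\left[2\,\mathrm{Re}\,\overline{\hat u}\hat v-(1+aPS)|\hat v|^2\right]\frac{d\omega}{2\pi}
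\le\int\frac{|\hat u|^2}{1+aPS}\,\frac{d\omega}{2\pi}.
\]
The last integral is the Fej\'er mean of $1/(1+aPS)$ at $0$.
Both bounds tend to $1/(1+aPS(0))$, because $S$ is continuous at $0$.

\end{document}
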